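\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}

\title{A coloring proof for full-rank typical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernstein, Blekherman and Lee proved that a pattern of known entries in a real symmetric $n\times n$ matrix has $n$ as a typical rank exactly when the unknown entries form a bipartite graph.
We give a proof that uses neither odd cycles nor determinants: the bipartition is given by the signs on the diagonal of the inverse of a completion.
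The same observation yields a short proof of their description of the generic partial matrices with only invertible completions.
It also proves their conjecture on inertia for generic partial matrices, and an example shows that genericity is needed.
\end{abstract}

\maketitle

\section{Introduction}

When can the unknown entries of a real symmetric matrix be chosen so as to make it singular?
A small case already contains the idea of this paper.
Let $a,b,c$ be nonzero real numbers, and consider
\[
\begin{pmatrix} a&*&*\\ *&b&*\\ *&*&c\end{pmatrix}.
\]
Two of the three numbers have the same sign, say $a$ and $b$.
Writing $\sqrt{ab}$ in positions $(1,2)$ and $(2,1)$, and zero in the other unknown positions, gives a singular matrix.
What made this work is that the unknown entries form a triangle, so the signs of $a,b,c$ cannot color it properly.
We will see that the same reasoning applies to every pattern, once the signs are read from the diagonal of the \emph{inverse} of a completion.

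A pattern is \emph{full-rank typical} if there is a nonempty open set of values for the known entries at which no real completion is singular.
Bernstein, Blekherman and Sinn \cite{BBS} asked which patterns have this property.
Bernstein, Blekherman and Lee \cite[Theorem 2.2]{BBL} showed that they are the ones whose unknown entries form a bipartite graph.
Theirs is the only earlier proof that we know of.
For related results on nonsymmetric matrices, see \cite{BBS,DK}.

\subsection{Main Results in Detail}
All matrices are real.
A pattern is recorded by a \emph{semisimple} graph $G=([n],E)$, one that may have loops but has no parallel edges.
A \emph{$G$-partial matrix} is a point $M\in\rr^E$.
A \emph{completion} of $M$ is a symmetric $n\times n$ matrix that agrees with $M$ in the positions given by $E$.
The pairs $\{i,j\}\notin E$, with $i=j$ allowed, are the \emph{non-edges} of $G$, and they are the edges of the \emph{complement} $G^c$.
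A \emph{proper bicoloring} of $G^c$ is a vector $\sigma\in\{\pm1\}^n$ with $\sigma_i\ne\sigma_j$ for every non-edge $\{i,j\}$.
If one exists, then $G^c$ is \emph{bipartite}.

Call $M$ \emph{robust} if every $G$-partial matrix in some Euclidean neighborhood of $M$ has only invertible completions.
The robust partial matrices form an open subset of $\rr^E$.
By definition, $G$ is full-rank typical when this set is nonempty.

\begin{thm*}[Theorem \ref{thm:characterization}]
The full-rank typical graphs are exactly the semisimple graphs with bipartite complement.
\end{thm*}

The proof of necessity in \cite{BBL} has four steps.
One finds an odd cycle in $G^c$, reduces by monotonicity to the case where $G^c$ has no other edges, uses that the determinant then generically has odd total degree in the unknowns, and concludes that it has a real zero.
The statement about the degree is given there without proof; checking it involves expanding the determinant along the whole cycle.
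Our proof needs none of these steps.
It looks at one unknown entry at a time, its only computation is to write down a kernel vector, and it produces the bicoloring explicitly.
For sufficiency we keep the idea of \cite[Proposition 2.5]{BBL}, namely that quasi-definite matrices in the sense of Vanderbei \cite{Van} are invertible, and we phrase it so that no reduction to two cliques is needed.

The closest precedent for our argument is \cite[Lemmas 2.9 and 2.15]{BBL}.
Those lemmas show, by way of a discriminant and a Grassmann--Pl\"ucker relation, that a non-edge forces two principal minors to have opposite signs.
By Cramer's rule this is the sign condition that we use, although we prove it independently.
In \cite{BBL} it plays no part in the characterization, and serves instead to describe the generic partial matrices with only invertible completions \cite[Theorem 2.17]{BBL}.
Our approach shortens the proof of that theorem as well.
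The family of sets $\pi(G,\mathcal O)$ in the statement is recalled in Definition \ref{defn:family}, and $A_S$ is the principal submatrix of $A$ indexed by $S$.

\begin{thm*}[Theorem \ref{thm:minors}]
Let $G$ be full-rank typical with at least one non-edge, and let $A$ be any completion of a generic $G$-partial matrix $M$.
All completions of $M$ are invertible if and only if $\det(A_{S_1})\det(A_{S_2})<0$ whenever $S_1,S_2$ are the children of a member of $\pi(G,\mathcal O)$.
\end{thm*}

Finally, the bicoloring accounts for the signs of the eigenvalues.
The next theorem is \cite[Conjecture 4.6]{BBL} for generic partial matrices.
The conjecture is worded without a genericity hypothesis, and Example \ref{exm:nongeneric} shows that it needs one.

\begin{thm*}[Theorem \ref{thm:inertia}]
Some robust $G$-partial matrix has a completion with $p$ positive and $q$ negative eigenvalues if and only if $G^c$ has a proper bicoloring with classes of sizes $p$ and $q$.
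\end{thm*}

\section{Full-rank typical graphs}

\subsection{The characterization}
This subsection contains the entire proof of the main theorem.

\begin{thm}[{\cite[Theorem 2.2]{BBL}}]\label{thm:characterization}
The full-rank typical graphs are exactly the semisimple graphs with bipartite complement.
\end{thm}

We first extend the computation from the introduction.

\begin{lem}\label{lem:kernel}
Let $A$ be an invertible completion of $M$, and let $B=(b_{kl})$ be its inverse.
If $b_{ii}b_{jj}>0$ for some non-edge $\{i,j\}$, possibly with $i=j$, then $M$ has a singular completion.
\end{lem}
\begin{proof}
Let $s=\pm\sqrt{b_{ii}/b_{jj}}$, with the sign chosen so that $\lambda:=b_{ij}+sb_{jj}\neq0$.
The vector $v:=B(e_i+se_j)$ has coordinates $v_j=\lambda$ and $v_i=b_{ii}+sb_{ij}=s\lambda$.
Thus $v\ne0$, and
\[
\Bigl(A-\tfrac1\lambda\bigl(e_ie_j^T+e_je_i^T\bigr)\Bigr)v
=(e_i+se_j)-(e_i+se_j)=0.
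\]
The matrix on the left is a completion of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:characterization}]
Let $G$ be full-rank typical.
The completions of the robust $G$-partial matrices form a nonempty open set of invertible symmetric matrices, and hence so do their inverses.
One of these inverses, $B$, therefore has no zero on its diagonal.
Color each vertex $i$ by the sign of $b_{ii}$.
By Lemma \ref{lem:kernel}, this is a proper bicoloring of $G^c$.

Conversely, let $\sigma$ be a proper bicoloring of $G^c$ and put $J=\diag(\sigma)$.
If $A$ is a completion of $M$, then the entries $(\sigma_i+\sigma_j)a_{ij}$ of $JA+AJ$ vanish at the non-edges, so $JA+AJ$ depends only on $M$.
It is positive definite for an open set of $M$, which is nonempty because $A=J$ gives $2I$.
For such $M$, the equation $Av=0$ implies $v^T(JA+AJ)v=0$, and so $v=0$.
\end{proof}

\subsection{The space of $G$-partial matrices}
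We turn to deciding whether a given $M$ has only invertible completions.
For generic $M$, meaning outside a proper algebraic subset of $\rr^E$, this is the same as being robust.
Indeed, by the Tarski--Seidenberg theorem, a coordinate projection of a real algebraic set is described by a finite Boolean combination of polynomial sign conditions \cite[Theorem 2.2.1]{BCR}.
This applies to the set of partial matrices that have a singular completion.
Membership in that set is therefore locally constant away from the zeros of finitely many nonzero polynomials.

\begin{defn}\label{defn:family}
Let $G$ be full-rank typical and let $\mathcal O$ be an ordering of its non-edges.
If $S\subseteq[n]$ contains a non-edge and $\{i,j\}$ is the first one that it contains, then the \emph{children} of $S$ are $S\setminus\{i\}$ and $S\setminus\{j\}$.
The family $\pi(G,\mathcal O)$ consists of $[n]$ and all of its descendants.
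\end{defn}

This is the construction of \cite[Definition 2.16]{BBL} as drawn in \cite[Figure 2]{BBL}, where a set is said to cover its children.
We write $M_S$ for the principal partial submatrix of $M$ indexed by $S$.

\begin{thm}[{cf.\ \cite[Theorem 2.17]{BBL}}]\label{thm:minors}
Let $G$ be full-rank typical with at least one non-edge, let $\mathcal O$ be an ordering of the non-edges, and let $A$ be any completion of a $G$-partial matrix $M$.
Then $M$ is robust if and only if
\begin{equation}\label{eq:signs}
\det(A_{S_1})\det(A_{S_2})<0
\end{equation}
whenever $S_1,S_2$ are the children of a member of $\pi(G,\mathcal O)$.
In particular, for generic $M$, these inequalities hold if and only if all completions of $M$ are invertible.
\end{thm}

The proof rests on the following consequence of Lemma \ref{lem:kernel}.

\begin{lem}\label{lem:deletion}
Let $M$ be robust and let $\{i,j\}$ be a non-edge.
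Then the inverse $B$ of every completion of $M$ satisfies $b_{ii}b_{jj}<0$.
Moreover, $M_{[n]\setminus\{i\}}$ and $M_{[n]\setminus\{j\}}$ are robust.
\end{lem}
\begin{proof}
Let $U$ be the set of robust $G$-partial matrices, and let $W$ be the open set of inverses of their completions.
Lemma \ref{lem:kernel} gives $b_{ii}b_{jj}\le0$ throughout $W$.
The product cannot be zero, since an arbitrarily small change in the diagonal would then make it positive.

Put $S=[n]\setminus\{i\}$.
The set $\{N_S:N\in U\}$ is open and contains $M_S$.
Every completion of one of its members has the form $A_S$ with $B=A^{-1}\in W$, and Cramer's rule gives $\det(A_S)=b_{ii}\det(A)\ne0$.
So $M_S$ is robust, and the same argument applies to $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minors}]
Suppose that $M$ is robust.
Repeated use of Lemma \ref{lem:deletion} shows that $M_S$ is robust for every $S\in\pi(G,\mathcal O)$.
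If $S$ has children $S\setminus\{i\}$ and $S\setminus\{j\}$, and $C=(A_S)^{-1}$, then the product in \eqref{eq:signs} equals $\det(A_S)^2c_{ii}c_{jj}$.
This is negative by the same lemma.

Now suppose that the inequalities \eqref{eq:signs} hold.
We show by induction on $|S|$ that $M_S$ is robust for every $S\in\pi(G,\mathcal O)$.
If $S$ has no children, then $M_S=A_S$ is fully specified.
As $S\ne[n]$, its determinant is a factor in one of the inequalities, so $M_S$ is invertible and hence robust.

Otherwise $S$ has children $S_1,S_2$, and $M_{S_1},M_{S_2}$ are robust.
The completions $X$ of the partial matrices in a small ball around $M_S$ then form a convex set on which $\det(X_{S_1})\det(X_{S_2})$ never vanishes.
This product is negative at $X=A_S$, so it is negative for every such $X$.
Its factors are two diagonal entries of the adjugate of $X$.
If $X$ were singular, its adjugate would be symmetric of rank at most one, and the product would be a square.
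Hence every such $X$ is invertible, and $M_S$ is robust.
\end{proof}

\subsection{Inertia and bicolorings}
The \emph{inertia} of a symmetric matrix lists its numbers of positive, negative and zero eigenvalues.
If all completions of $M$ are invertible, then they share one inertia, because they form a connected set \cite[Proposition 2.12]{BBL}.

\begin{thm}\label{thm:inertia}
Some robust $G$-partial matrix has a completion of inertia $(p,q,0)$ if and only if $G^c$ has a proper bicoloring with classes of sizes $p$ and $q$.
\end{thm}
\begin{proof}
Given such a bicoloring $\sigma$, with $p$ entries equal to $1$, the proof of Theorem \ref{thm:characterization} shows that $\diag(\sigma)$ is a completion of a robust partial matrix.

Conversely, let $M$ be robust, let $A$ be a completion of inertia $(p,q,0)$, and let $B=A^{-1}$.
Among the vertices $i$ that lie on a non-edge, let $P$ consist of those with $b_{ii}>0$, and $Q$ of those with $b_{ii}<0$.
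By Lemma \ref{lem:deletion}, every non-edge joins $P$ to $Q$.

We show that $B_P$ is positive definite by adding one index at a time, starting from the empty set.
Suppose that $T\subset P$, that $B_T$ is positive definite, and that $k\in P\setminus T$.
Put $S=[n]\setminus T$.
Each vertex of $T$ lies on a non-edge whose other end is in $Q\subseteq S$.
We may therefore delete these vertices one by one using Lemma \ref{lem:deletion}, and so $M_S$ is robust.
The block inversion formula gives
\[
C:=(A_S)^{-1}=B_S-Y^T(B_T)^{-1}Y,
\]
where $Y$ is the submatrix of $B$ with rows in $T$ and columns in $S$.
Choose a non-edge $\{j,k\}$, so that $j\in Q$.
Then $c_{jj}\le b_{jj}<0$, and Lemma \ref{lem:deletion} applied to $M_S$ gives $c_{kk}>0$.
Since $c_{kk}$ is the Schur complement of $B_T$ in $B_{T\cup\{k\}}$, the latter matrix is positive definite.

The same argument applied to $-M$ shows that $B_Q$ is negative definite.
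As $B$ has the same inertia as $A$, we obtain $p\ge|P|$ and $q\ge|Q|$.
The vertices outside $P\cup Q$ are isolated in $G^c$.
Adding $p-|P|$ of them to $P$ and the other $q-|Q|$ to $Q$ gives the required bicoloring.
\end{proof}

The definiteness of $B_P$ and $B_Q$ parallels the fact that the inverse of a quasi-definite matrix is quasi-definite \cite{Van}.
In Theorem \ref{thm:inertia}, it is not enough to assume that $M$ itself has only invertible completions.

\begin{exm}\label{exm:nongeneric}
Let
\[
M=\begin{pmatrix}
0&1&*&*&*&*\\
1&0&0&0&0&0\\
*&0&1&0&0&0\\
*&0&0&1&0&0\\
*&0&0&0&-1&0\\
*&0&0&0&0&-1
\end{pmatrix}.
\]
Expanding along the second row and the second column shows that every completion has determinant $-1$.
Setting the unknowns to zero shows that the common inertia is $(3,3,0)$.
Here $G^c$ is a star with four leaves together with an isolated vertex, so $G$ is full-rank typical.
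However, the four leaves share a color in every proper bicoloring, so none has two classes of size three.
\end{exm}

\section{Open problems}

Theorem \ref{thm:inertia} leaves out the exceptional partial matrices, such as the one in Example \ref{exm:nongeneric}.

\begin{ques}
For a given graph $G$, which inertias arise from $G$-partial matrices that have only invertible completions but are not robust?
\end{ques}

Lemma \ref{lem:kernel} lowers the rank by one, using a single unknown entry.
The next case is to lower it by two.
Dressler and Krone \cite{DK} determined the nonsymmetric $n\times n$ patterns that have $n-1$ as a typical rank, and we do not know the symmetric counterpart of their result.

\begin{ques}
Which semisimple graphs on $n$ vertices have $n-1$ as a typical rank?
\end{ques}

\end{document}
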